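# A direct proof of the recognition theorem for universal central extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casas and Van der Linden proved that, under their condition (UCE), a central extension in a semi-abelian category is universal exactly when the first two homology objects of its domain vanish. Their proof rests on the existence theory for universal central extensions. We prove the same theorem, for every Birkhoff subcategory containing the abelian objects, by examining a single coequaliser. The proof assumes only textbook properties of semi-abelian categories.

## 1. The theorem and its known proof

Let $\mathcal A$ be a semi-abelian category. Let $\mathcal B$ be a *Birkhoff subcategory*, that is, a full reflective subcategory closed under subobjects and regular quotients. Write $\eta_X\colon X\to IX$ for the reflection.

An *extension* is a regular epimorphism. Following [JK], an extension is *trivial* if its $\eta$-naturality square is a pullback, and *central* if its pullback along some extension is trivial. A central extension $u\colon U\to A$ is *universal* if it factors uniquely through every central extension of $A$.

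An object $X$ is *perfect* if $H_1(X):=IX$ is zero. The object $H_2(X)$ is given by the Hopf formula, recalled in Section 3. All these notions refer to $\mathcal B$. We add the prefix "Ab-" when they refer to the Birkhoff subcategory $\mathrm{Ab}(\mathcal A)$ of abelian objects.

**Condition (UCE).** If $g\colon Z\to Y$ and $f\colon Y\to X$ are Ab-central extensions and $Y$ is Ab-perfect, then $fg$ is Ab-central.

**Theorem** (Casas–Van der Linden [CV, Theorem 4.4]). *Let $\mathcal A$ be a semi-abelian category with enough projectives that satisfies (UCE), and let $\mathcal B$ be a Birkhoff subcategory containing $\mathrm{Ab}(\mathcal A)$. A central extension $u\colon U\to A$ is universal if and only if $H_1(U)=H_2(U)=0$.*

### Previous work

For groups the theorem is classical; see [M, §5]. For $\mathcal B=\mathrm{Ab}(\mathcal A)$, Gran and Van der Linden [GV] constructed universal central extensions of perfect objects. Gray and Van der Linden [GrV] showed that peri-abelian categories satisfy (UCE), and refer to [CV] for the recognition theorem.

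The only proof of the full theorem that I know is the one in [CV] and its longer preprint version. It has five stages.

1. Centralise a projective presentation to obtain a weakly universal central extension $W\to U$ (§2.1 and Lemma 2.4).
2. Use Baer invariants to show that $[W,W]_{\mathcal B}$ is perfect when $U$ is (§2.5 and Lemma 2.7).
3. Deduce that a perfect object has a universal central extension with kernel $H_2$ (Theorem 2.9).
4. Show that central extensions *with perfect domain* are Ab-central, so that (UCE) applies (Proposition 2.12 and Lemma 4.2).
5. Prove that five splitting and lifting conditions are equivalent, and apply this to $u$ and to the extension from stage 3 (Propositions 1.9 and 4.3).

### What is new

The Hopf formula exhibits $H_2$ as the kernel of a morphism $v$ out of a coequaliser. Lemma 3 below shows that **$v$ is always Ab-central**, with no assumption of perfectness, projectivity or universality. So (UCE) applies to $v$ at once. It gives a section of $v$, and a short computation shows that this section is an inverse.

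Stages 1, 2, 3 and 5 are therefore not needed, and Lemma 3 replaces stage 4. We never centralise an extension, prove that the domain of $v$ is perfect, or use the existence of universal central extensions. We do not even use that the Hopf formula is independent of the presentation. The argument also removes the hypothesis of enough projectives from the splitting form of the theorem (Section 5).

Section 2 contains known facts, which [CV] also relies on. I include their proofs so that the whole argument can be checked here. The new proof is in Sections 3 and 4.

## 2. Background

We use regularity and the following textbook properties of a semi-abelian category [BB]. A *normal* subobject is a kernel.

* **(A1)** Every extension is the cokernel of its kernel. A morphism with zero kernel is monic.
* **(A2)** The image of a normal subobject under an extension is normal.
* **(A3)** If $r\colon E\to X$ has a section $\delta$, then $E$ is the join of $\operatorname{Ker}r$ and $\delta(X)$. In particular, morphisms that agree on these two subobjects are equal.
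* **(A4)** In a morphism of short exact sequences, the right-hand square is a pullback if and only if the morphism between the kernels is invertible.
* **(A5)** An object $C$ is abelian if and only if there is $m\colon C\times C\to C$ with $m\langle1,0\rangle=1=m\langle0,1\rangle$.

Let $\mu_X\colon VX\to X$ be the kernel of the extension $\eta_X$. Thus $VX$, written $[X,X]_{\mathcal B}$ in [CV], is the least normal subobject of $X$ whose quotient lies in $\mathcal B$. The object $X$ is perfect exactly when $VX=X$. Restriction of morphisms makes $V$ a functor. We write $V_{\rm ab}$ for the corresponding functor for $\mathrm{Ab}(\mathcal A)$.

*The functor $V$ preserves extensions.* Indeed, if $f\colon X\to Y$ is an extension, then $f(VX)\le VY$ is normal in $Y$ by (A2). The object $Y/f(VX)$ is a quotient of $IX$, so it lies in $\mathcal B$. Hence $f(VX)=VY$.

We write $f_0,f_1$ for the projections of the kernel pair of $f$.

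**Lemma 1** (see [JK] and [BG, Theorem 2.1]). *For an extension $f\colon X\to Y$, the following are equivalent:*

* (a) *$f$ is central;*
* (b) *any $a,b\colon T\to X$ with $fa=fb$ agree on $VT$;*
* (c) *$Vf_0=Vf_1$.*

*Proof.* (a)⇒(b). Choose an extension $Z\to Y$ such that $f'\colon Z\times_YX\to Z$ is trivial. Then $Vf'$ is invertible by (A4). The morphisms $1\times a,\,1\times b\colon Z\times_YT\to Z\times_YX$ have the same composite with $f'$, so $V(1\times a)=V(1\times b)$. Hence $Va\,Ve=Vb\,Ve$, where $e\colon Z\times_YT\to T$ is the projection. Since $e$ is an extension, so is $Ve$, and $Va=Vb$.

(b)⇒(c). Take $a=f_0$ and $b=f_1$.

(c)⇒(a). The morphisms $Vf_0,Vf_1$ are jointly monic and equal, so the split epimorphism $Vf_0$ is invertible. By (A4), the pullback $f_0$ of $f$ along itself is trivial. ∎

If $\mathrm{Ab}(\mathcal A)\subseteq\mathcal B$, then $VT\le V_{\rm ab}T$ for all $T$. In that case, using Lemma 1(b),

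$$\text{perfect}\Rightarrow\text{Ab-perfect},\qquad \text{Ab-central}\Rightarrow\text{central}.\tag{1}$$

**Lemma 2** ([BG, Proposition 3.1]). *An extension $f\colon X\to Y$ is Ab-central if the diagonal $\delta\colon X\to E=X\times_YX$ is normal.*

*Proof.* Let $c\colon E\to C$ be the cokernel of $\delta$, and let $K=\operatorname{Ker}f$. The kernels $0\times K$ and $K\times0$ of $f_0$ and $f_1$ each have zero intersection with $\delta(X)=\operatorname{Ker}c$. By (A3), the join of each with $\delta(X)$ is $E$. So $c$ maps each of them isomorphically onto $C$.

Under these two isomorphisms, the restriction of $c$ to $K\times K$ becomes a morphism $m$ as in (A5). Thus $C$ is abelian, and $V_{\rm ab}E\le\delta(X)$. Therefore $f_0$ and $f_1$ agree on $V_{\rm ab}E$, and Lemma 1 applies. ∎

## 3. The Hopf formula as an Ab-central extension

Let $p\colon P\to Y$ be any extension, with kernel $R$ and kernel pair $p_0,p_1\colon E\rightrightarrows P$. As in [CV, §2.1 and §2.5], the relative commutator $[R,P]_{\mathcal B}$ is the image of $\operatorname{Ker}(Vp_0)$ under $Vp_1$. It is normal in $VP$ by (A2). When $P$ is projective, one defines

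$$H_2(Y)=\frac{R\wedge VP}{[R,P]_{\mathcal B}}.$$

The morphisms $Vp_0$ and $Vp_1$ have a common section. So by (A3), a morphism out of $VP$ coequalises them if and only if it vanishes on $[R,P]_{\mathcal B}$. Their coequaliser is therefore the quotient $q\colon VP\to Q=VP/[R,P]_{\mathcal B}$. The extension $Vp$ factors through it:

$$VE\;\rightrightarrows\;VP\xrightarrow{\;q\;}Q\xrightarrow{\;v_p\;}VY,\qquad v_p\,q=Vp.$$

The morphism $v_p$ is an extension. Since $\operatorname{Ker}(Vp)=R\wedge VP$, its kernel is $(R\wedge VP)/[R,P]_{\mathcal B}$. Hence, for $P$ projective,

$$H_2(Y)=0\iff v_p\text{ is invertible}.\tag{2}$$

**Lemma 3.** *For every extension $p$, the extension $v_p$ is Ab-central. In particular, if $p$ is central, then $Vp$ is Ab-central.*

*Proof.* Let $D=VP\times_YVP$ and $F=Q\times_{VY}Q$ be the kernel pairs of $Vp$ and $v_p$. We have $VE\le D\le E$. Since $VE$ is normal in $E$, it is normal in $D$.

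As $Vp=v_pq$, the object $D$ is the inverse image of $F$ under the extension $q\times q$. So $q\times q$ restricts to an extension $D\to F$. This maps $VE$ onto the diagonal of $F$, because $q\,Vp_0$ and $q\,Vp_1$ are the same extension $VE\to Q$. By (A2) the diagonal is normal in $F$, so $v_p$ is Ab-central by Lemma 2.

If $p$ is central, then $Vp_0=Vp_1$, so we may take $q=1$ and $v_p=Vp$. ∎

## 4. Proof of the theorem

**Step 1. If $u$ is universal, then $U$ is perfect.** Every morphism $T\to IU$ vanishes on $VT$, so the projection $A\times IU\to A$ is central by Lemma 1(b). Both $\langle u,0\rangle$ and $\langle u,\eta_U\rangle$ lift $u$ through it. Hence $\eta_U=0$, that is, $IU=0$.

In both directions we may now assume that $U$ is perfect. Then $VU=U$, and $VA=u(VU)=A$, so $Vu=u$. Choose an extension $p\colon P\to U$ with $P$ projective. Use the notation of Section 3, and put $\mu=\mu_P$ and $v=v_p\colon Q\to U$. Thus

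$$vq=p\mu .$$

By (2), it remains to show that $u$ is universal if and only if $v$ is invertible.

**Step 2. If $v$ is invertible, then $u$ is universal.** Let $f\colon X\to A$ be central. By projectivity there is $h\colon P\to X$ with $fh=up$. Since $fhp_0=fhp_1$, Lemma 1(b) shows that $hp_0$ and $hp_1$ agree on $VE$. Hence $h\mu=gq$ for some $g\colon Q\to X$. Now

$$fgq=fh\mu=up\mu=uvq,$$

so $gv^{-1}$ lifts $u$ through $f$. The lift is unique by Lemma 1(b), since $VU=U$.

**Step 3. If $u$ is universal, then $v$ has a section.** By Lemma 3, both $v$ and $u=Vu$ are Ab-central. By (1), $U$ is Ab-perfect. So $uv$ is Ab-central by (UCE), and hence central by (1). Universality gives $s\colon U\to Q$ with $uvs=u$. Both $vs$ and $1_U$ lift $u$ through $u$, so $vs=1_U$.

**Step 4. Any section $s$ of $v$ is an inverse.** By projectivity there is $t\colon P\to VP$ with $qt=sp$. Then $p\mu t=vqt=vsp=p$, so we have a morphism $d=\langle1_P,\mu t\rangle\colon P\to E$. It satisfies $Vp_0\,Vd=1_{VP}$ and $Vp_1\,Vd=t\mu$. Since $q$ coequalises $Vp_0$ and $Vp_1$,

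$$q=qt\mu=sp\mu=svq.$$

As $q$ is epic, $sv=1_Q$. This completes the proof. ∎

## 5. The splitting form needs no projectives

Steps 1 and 3 did not use projectivity. This gives the following statement, which is obtained in [CV, Propositions 1.9 and 4.3] under the assumption of enough projectives.

**Corollary.** *Let $\mathcal A$ be any semi-abelian category satisfying (UCE), and let $\mathcal B$ be a Birkhoff subcategory containing $\mathrm{Ab}(\mathcal A)$. A central extension $u\colon U\to A$ is universal if and only if $U$ is perfect and every central extension of $U$ splits.*

*Proof.* Suppose that $u$ is universal. Then $U$ is perfect by Step 1. If $p\colon P\to U$ is central, then $v_p=p\mu_P$. Step 3 gives a section $s$ of $v_p$, and $\mu_Ps$ splits $p$.

Conversely, let $f\colon X\to A$ be central. Its pullback $U\times_AX\to U$ is central by Lemma 1(b), so it splits. This lifts $u$ through $f$. The lift is unique by Lemma 1(b), since $U$ is perfect. ∎

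## Sources of ideas

Step 1 is the standard argument, as in [CV, Lemma 1.8]. Obtaining a section from the centrality of a composite is the classical device of [M, §5], also used in [CV]. The relative commutator comes from [EV], and the lift $t$ in Step 4 is an instance of the homotopy idea that underlies Baer invariants there.

Lemma 3 extends the normal-diagonal argument of [CV, Proposition 2.12] from central extensions with perfect domain to arbitrary extensions. For groups, it reflects P. Hall's observation that the marginal subgroup centralises the verbal subgroup [H].

## References

* **[BB]** F. Borceux and D. Bourn, *Mal'cev, Protomodular, Homological and Semi-Abelian Categories*, Kluwer, 2004.
* **[BG]** D. Bourn and M. Gran, Central extensions in semi-abelian categories, *J. Pure Appl. Algebra* 175 (2002), 31–44.
* **[CV]** J. M. Casas and T. Van der Linden, Universal central extensions in semi-abelian categories, *Appl. Categ. Structures* 22 (2014), 253–268. Numbering follows arXiv:1302.5501. Longer version: *A relative theory of universal central extensions*, arXiv:0908.3762.
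* **[EV]** T. Everaert and T. Van der Linden, Baer invariants in semi-abelian categories I: General theory, *Theory Appl. Categ.* 12 (2004), 1–33.
* **[GV]** M. Gran and T. Van der Linden, On the second cohomology group in semi-abelian categories, *J. Pure Appl. Algebra* 212 (2008), 636–651.
* **[GrV]** J. R. A. Gray and T. Van der Linden, Peri-abelian categories and the universal central extension condition, *J. Pure Appl. Algebra* 219 (2015), 2506–2520; arXiv:1404.3067.
* **[H]** P. Hall, Verbal and marginal subgroups, *J. Reine Angew. Math.* 182 (1940), 156–157.
* **[JK]** G. Janelidze and G. M. Kelly, Galois theory and a general notion of central extension, *J. Pure Appl. Algebra* 97 (1994), 135–161.
* **[M]** J. Milnor, *Introduction to Algebraic K-Theory*, Ann. of Math. Studies 72, Princeton University Press, 1971.
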